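\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathbb{V}}
\newcommand{\dom}{\mathbf{dom}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\mathit{id}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\synI}{I^{\mathrm{syn}}}
\newcommand{\synO}{O^{\mathrm{syn}}}
\newcommand{\semI}{I^{\mathrm{sem}}}
\newcommand{\semO}{O^{\mathrm{sem}}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket_D}
\newcommand{\cyll}[1]{\mathrm{cyl}^{l}_{#1}}
\newcommand{\cylr}[1]{\mathrm{cyl}^{r}_{#1}}
\newcommand{\sell}[1]{\sigma^{l}_{#1}}
\newcommand{\selr}[1]{\sigma^{r}_{#1}}
\newcommand{\sellr}[1]{\sigma^{\mathit{lr}}_{#1}}
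\newcommand{\conv}[1]{#1^{\smallsmile}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\symdif}{\mathbin{\triangle}}

\title{Inputs and Outputs in the Logic of Information Flows:\\
A Short Proof of Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic of information flows (LIF) describes modules that read and update
variables. Aamer, Bogaerts, Surinx, Ternovska, and Van den Bussche gave
syntactic rules for the inputs and outputs of a LIF expression. Their main
theorem says that these rules are sound, and that they are the most precise
among all sound and compositional definitions. We give a short,
self-contained proof. To each pair of an input set and an output set we attach
the class of relations that an atomic module with those sets can denote.
Soundness becomes a closure property of these classes. Two kinds of test
relations show that no rule can be improved, and optimality follows by an
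induction that does not distinguish between the operators.
\end{abstract}

\section{Introduction}

The Logic of Information Flows (LIF)~\cite{ternovska} builds complex modules
from atomic ones by means of logical operators. In its first-order version, an
expression denotes a binary relation on valuations, which relates the values
of the variables before a computation to their values after it. An atomic
module comes with declared inputs and outputs. Those of a compound expression
have to be inferred.

Aamer et al.~\cite{kr,tocl} defined inputs and outputs semantically, showed
these notions to be undecidable, and approximated them by one syntactic rule
for each operator. Their main result, the Optimality Theorem, states that every
sound and compositional approximation contains theirs. The proof occupies
Sections 4--6 of~\cite{tocl}.\footnote{Numbered references to~\cite{tocl},
and all comparisons with its proofs, concern the version arXiv:2209.06448v1.}
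Soundness of the rules takes three structural inductions. A Precision Theorem,
for one operator applied to atoms, is proved by constructing witnesses for each
operator, with subcases for nullary modules and for the position of the
variable. A last pass through the operators lifts precision to optimality.

We reprove all three theorems without using any result of~\cite{tocl}. The
simplification has three sources.
\begin{enumerate}
\item We work with the class $\C(X,Y)$ of all relations that an atom with
inputs $X$ and outputs $Y$ can denote. One closure lemma for these classes
replaces the three inductions.
\item We use the same witnesses for every operator. Outputs are detected by the
module that writes arbitrary values, and inputs by the module that reads and
writes only zeros. For inputs, union and difference reduce to intersection.
\item We prove optimality for a stronger order than inclusion of input and
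output sets, one that implies inclusion of the classes $\C(X,Y)$. The last pass
through the operators then disappears. This also avoids an auxiliary statement
of~\cite{tocl} that fails for unsatisfiable expressions
(Remark~\ref{rem:gap}).
\end{enumerate}

Section~\ref{sec:prelim} recalls LIF, and Section~\ref{sec:io} states the three
theorems. Sections~\ref{sec:sound}, \ref{sec:prec}, and~\ref{sec:opt} prove
them. Section~\ref{sec:related} credits earlier work, and
Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

The notions in this section and the next are those of~\cite{tocl}. Let $\V$ be
a finite or infinite set of variables, and let $\dom$ be a countably infinite
set of data elements, two of which we call $0$ and $1$. A \emph{vocabulary} is
a set of module names, each with a number of input positions and a number of
output positions. An \emph{interpretation} $D$ gives each name $M$ a relation
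$D(M)$ over $\dom$, with one column for each position.

A \emph{valuation} is a map $\nu\colon\V\to\dom$. For $\rho\colon Y\to\dom$,
the valuation $\nu[\rho]$ equals $\rho$ on $Y$ and $\nu$ outside $Y$. If $\rho$
is constantly $0$, we write $\nu[Y:0]$.

\subsection{Binary Relations on Valuations}

A \emph{BRV} is a set $A$ of pairs of valuations. If $(\nu,\mu)\in A$, we call
$\mu$ a \emph{successor} of $\nu$ in $A$. The \emph{operators} on BRVs are the
Boolean operators $\cup$, $\cap$, $-$ and the following, where $x,y\in\V$ and
$Z\subseteq\V$ is finite:
\begin{align*}
\id &:= \{(\nu,\mu)\mid \nu=\mu\},\\
A\comp B &:= \{(\nu,\mu)\mid \exists\kappa:(\nu,\kappa)\in A
   \text{ and }(\kappa,\mu)\in B\},\\
\conv A &:= \{(\nu,\mu)\mid(\mu,\nu)\in A\},\\
\cyll Z(A) &:= \{(\nu,\mu)\mid\exists\kappa:(\kappa,\mu)\in A
   \text{ and }\kappa=\nu\text{ outside }Z\},\\
\cylr Z(A) &:= \{(\nu,\mu)\mid\exists\kappa:(\nu,\kappa)\in A
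   \text{ and }\kappa=\mu\text{ outside }Z\},\\
\sell{x=y}(A) &:= \{(\nu,\mu)\in A\mid\nu(x)=\nu(y)\},\\
\selr{x=y}(A) &:= \{(\nu,\mu)\in A\mid\mu(x)=\mu(y)\},\\
\sellr{x=y}(A) &:= \{(\nu,\mu)\in A\mid\nu(x)=\mu(y)\}.
\end{align*}
These are the identity, composition, converse, two cylindrifications, and three
selections. Throughout, $f$ stands for an operator and $k\in\{0,1,2\}$ for its
number of arguments. The identity is the case $k=0$.

\subsection{The Logic of Information Flows}

An \emph{atom} has the form $M(\bar x;\bar y)$, where the tuples of variables
$\bar x$ and $\bar y$ fill the input and output positions of $M$. The tuples
may be empty, may overlap, and may contain repetitions. A \emph{LIF expression}
is an atom or has the form $f(\alpha_1,\dots,\alpha_k)$ with LIF expressions
$\alpha_i$. Under an interpretation $D$ it denotes a BRV:
\begin{align*}
\sem{M(\bar x;\bar y)} &:= \{(\nu,\mu)\mid
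  (\nu(\bar x),\mu(\bar y))\in D(M)\text{ and }\nu=\mu\text{ outside }\bar y\},\\
\sem{f(\alpha_1,\dots,\alpha_k)} &:= f(\sem{\alpha_1},\dots,\sem{\alpha_k}).
\end{align*}

\section{Inputs and Outputs}\label{sec:io}

\subsection{Semantic Inputs and Outputs}

A BRV $A$ \emph{changes} a variable $v$ if $\nu(v)\ne\mu(v)$ for some
$(\nu,\mu)\in A$. For $X,Y\subseteq\V$, we say that $X$ \emph{determines $A$
on} $Y$ if, whenever $(\nu,\mu)\in A$ and $\nu'=\nu$ on $X$, the valuation
$\nu'$ has a successor in $A$ that agrees with $\mu$ on $Y$. We say that $X$
determines an expression $\alpha$ on $Y$ if it determines $\sem\alpha$ on $Y$
for every $D$.

\begin{definition}
The set $\semO(\alpha)$ of \emph{semantic outputs} consists of the variables
changed by $\sem\alpha$ for some $D$. The set $\semI(\alpha)$ of
\emph{semantic inputs} consists of the variables $v$ for which $\V-\{v\}$ fails
to determine $\alpha$ on $\semO(\alpha)$.
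\end{definition}

\subsection{Syntactic Inputs and Outputs}

Call any pair $(X,Y)$ of subsets of $\V$ an \emph{interface}. The interface of
an atom $M(\bar x;\bar y)$ consists of the set of variables in $\bar x$ and the
set of variables in $\bar y$.

\begin{definition}\label{def:sound}
An \emph{input--output definition} $h=(I,O)$ assigns an interface
$h(\alpha)=(I(\alpha),O(\alpha))$ to each expression $\alpha$. It is
\emph{sound} if
\begin{itemize}
\item it assigns to each atom the interface of that atom; and
\item for every $\alpha$, we have $\semO(\alpha)\subseteq O(\alpha)$, and
$I(\alpha)$ determines $\alpha$ on $O(\alpha)$.
\end{itemize}
It is \emph{compositional} if $h(f(\alpha_1,\dots,\alpha_k))$ depends only on
$f$ and $h(\alpha_1),\dots,h(\alpha_k)$.
\end{definition}

\begin{definition}
The \emph{syntactic} definition $\syn=(\synI,\synO)$ assigns to each atom its
interface, and satisfies
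\[
\syn(f(\alpha_1,\dots,\alpha_k))=f^\sharp(\syn(\alpha_1),\dots,\syn(\alpha_k)),
\]
where $f^\sharp$ is the rule for $f$ in Table~\ref{tab:rules}.
\end{definition}

\begin{table}[t]
\[
\begin{array}{lll}
\toprule
f & X & Y\\
\midrule
\id & \emptyset & \emptyset\\
\cup & X_1\cup X_2\cup(Y_1\symdif Y_2) & Y_1\cup Y_2\\
\cap & X_1\cup X_2\cup(Y_1\symdif Y_2) & Y_1\cap Y_2\\
- & X_1\cup X_2\cup(Y_1\symdif Y_2) & Y_1\\
\text{composition} & X_1\cup(X_2-Y_1) & Y_1\cup Y_2\\
\text{converse} & X_1\cup Y_1 & Y_1\\
\cyll Z & X_1-Z & Y_1\cup Z\\
\cylr Z & X_1 & Y_1\cup Z\\
\midrule
\sell{x=y} & X_1\cup\{x,y\} & Y_1\\
\selr{x=y} & X_1\cup(\{x,y\}-Y_1) & Y_1\\
\sellr{x=y} & X_1\cup\{x\}\cup(\{y\}-Y_1) & Y_1\\
\sell{x=x},\ \selr{x=x} & X_1 & Y_1\\
\sellr{x=x} & X_1\cup(\{x\}\cap Y_1) & Y_1-\{x\}\\
\bottomrule
\end{array}
\]
\caption{The rules of~\cite{tocl}, written as
$(X,Y)=f^\sharp(p_1,\dots,p_k)$ with $p_i=(X_i,Y_i)$. The variables $x$ and $y$
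are distinct, and $\triangle$ is symmetric difference.}
\label{tab:rules}
\end{table}

The syntactic definition is compositional by construction. The three theorems
below are due to Aamer et al.

\begin{theorem}[Soundness Theorem]\label{thm:sound}
The syntactic definition is sound.
\end{theorem}

\begin{theorem}[Precision Theorem]\label{thm:prec}
If $\alpha$ is an atom, or one operator applied to atoms with distinct module
names, then $\synI(\alpha)=\semI(\alpha)$ and $\synO(\alpha)=\semO(\alpha)$.
\end{theorem}

In the main theorem it is understood that the sets $I(\alpha)$ and $O(\alpha)$
are finite, and that two module names are available for any given numbers of
input and output positions. This convention is tacit in~\cite{tocl}, whose
Section~6 forms atoms with distinct names and with $I(\alpha_i)$ and
$O(\alpha_i)$ as arguments. Remark~\ref{rem:convention} shows that the theorem
is false without it.

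\begin{theorem}[Optimality Theorem]\label{thm:opt}
Every sound and compositional input--output definition $(I,O)$ satisfies
$\synI(\alpha)\subseteq I(\alpha)$ and $\synO(\alpha)\subseteq O(\alpha)$ for
all LIF expressions~$\alpha$.
\end{theorem}

\section{Soundness Theorem Proof}\label{sec:sound}

\subsection{The Relations with a Given Interface}

\begin{definition}
Let $\C(X,Y)$ be the class of BRVs of the form
\begin{equation}\label{eq:form}
\{(\nu,\mu)\mid\varphi(\nu|_X,\mu|_Y)\text{ and }\nu=\mu\text{ outside }Y\},
\end{equation}
where $\varphi$ is an arbitrary condition on the two restrictions. Write
\[
(X,Y)\sqsubseteq(X',Y')\quad\text{if}\quad
X\subseteq X',\quad Y\subseteq Y',\quad\text{and}\quad Y'-Y\subseteq X'.
\]
\end{definition}

For example, $H_Y:=\{(\nu,\mu)\mid\nu=\mu\text{ outside }Y\}$, which writes
arbitrary values to $Y$, belongs to $\C(X,Y)$ for every $X$. The last condition
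in the definition of $\sqsubseteq$ reflects that a module which overwrites a
variable must read it in order to preserve its value.

\begin{lemma}\label{lem:basic}
Let $A$ be a BRV, and let $p=(X,Y)$ and $q$ be interfaces.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A\in\C(p)$ iff $A$ changes only variables in $Y$ and $X$ determines $A$
on $Y$.
\item If $A\in\C(p)$ changes only variables in $Y_0\subseteq Y$, then
$A\in\C(X,Y_0)$.
\item $\C(p)$ contains $\emptyset$ and is closed under the Boolean operators.
\item If $p\sqsubseteq q$, then $\C(p)\subseteq\C(q)$.
\item If $\beta$ is an atom with interface $p$, then $\C(p)$ consists of the
BRVs $\sem\beta$, for all $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A relation~\eqref{eq:form} changes only variables in $Y$. If it contains
$(\nu,\mu)$ and $\nu'=\nu$ on $X$, then it contains $(\nu',\nu'[\mu|_Y])$.
Conversely, suppose $A$ has the two properties, and let $\varphi$ hold exactly
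for the pairs $(\nu|_X,\mu|_Y)$ with $(\nu,\mu)\in A$. Then $A$ is contained
in~\eqref{eq:form}. If $(\nu',\mu')$ is in~\eqref{eq:form}, determinacy gives
$\nu'$ a successor in $A$ that agrees with $\mu'$ on $Y$. Outside $Y$, both this
successor and $\mu'$ agree with $\nu'$. So they are equal, and
$(\nu',\mu')\in A$.

(b) This follows from (a), since determinacy on $Y$ implies determinacy on
$Y_0$.

(c) Take $\varphi$ to be false, or the corresponding Boolean combination of the
given conditions.

(d) Let $q=(X',Y')$. Add to $\varphi$ the equations $\nu(v)=\mu(v)$ for
$v\in Y'-Y$. This is allowed because each such $v$ lies in both $X'$ and $Y'$.

(e) The semantics of $\beta=M(\bar x;\bar y)$ has the form~\eqref{eq:form}. A
given $\varphi$ is obtained by taking
$D(M)=\{(\lambda(\bar x),\rho(\bar y))\mid\varphi(\lambda,\rho)\}$.
\end{proof}

By (a), the second condition of Definition~\ref{def:sound} says exactly that
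\begin{equation}\label{eq:sound}
\sem\alpha\in\C(h(\alpha))\quad\text{for all $\alpha$ and $D$.}
\end{equation}

\subsection{Closure under the Operators}

We write $f(\C(p_1),\dots,\C(p_k))$ for the set of all $f(A_1,\dots,A_k)$ with
$A_i\in\C(p_i)$.

\begin{lemma}\label{lem:upper}
For every operator $f$ and all interfaces $p_1,\dots,p_k$,
\[
f(\C(p_1),\dots,\C(p_k))\subseteq\C(f^\sharp(p_1,\dots,p_k)).
\]
\end{lemma}

\begin{proof}
Use the notation of Table~\ref{tab:rules}, and let $A_i\in\C(p_i)$ be given by
the condition $\varphi_i$. For the identity, $\id=H_\emptyset\in
\C(\emptyset,\emptyset)$.

\emph{Boolean operators.} We have $p_1,p_2\sqsubseteq(X,Y_1\cup Y_2)$, so the
result lies in $\C(X,Y_1\cup Y_2)$ by Lemma~\ref{lem:basic}(c,d). Moreover,
$A_1\cap A_2$ changes only variables in $Y_1\cap Y_2$, and $A_1-A_2$ only
variables in $Y_1$. Apply Lemma~\ref{lem:basic}(b).

\emph{Composition.} An intermediate valuation must have the form $\nu[\rho]$
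with $\rho\colon Y_1\to\dom$. Hence $(\nu,\mu)\in A_1\comp A_2$ iff $\nu=\mu$
outside $Y_1\cup Y_2$ and
\[
\exists\rho:\quad\varphi_1(\nu|_{X_1},\rho),\quad
\varphi_2(\nu[\rho]|_{X_2},\mu|_{Y_2}),\quad\text{and}\quad
\rho=\mu\text{ on }Y_1-Y_2.
\]
This condition involves $\nu$ only on $X_1\cup(X_2-Y_1)$, and $\mu$ only on
$Y_1\cup Y_2$.

\emph{Cylindrifications.} These are instances of composition, since
$\cyll Z(A_1)=H_Z\comp A_1$ and $\cylr Z(A_1)=A_1\comp H_Z$, with
$H_Z\in\C(\emptyset,Z)$.

\emph{Converse.} We have $(\nu,\mu)\in\conv{A_1}$ iff $\nu=\mu$ outside $Y_1$
and $\varphi_1(\mu|_{X_1},\nu|_{Y_1})$. The values of $\mu$ on $X_1-Y_1$ can be
read from $\nu$ instead, so $\conv{A_1}\in\C(X_1\cup Y_1,Y_1)$.

\emph{Selections.} A selection imposes one equation on $(\nu,\mu)$. In it,
replace $\mu(v)$ by $\nu(v)$ whenever $v\notin Y_1$, and call the result the
\emph{reduced equation}. The two equations are equivalent on $A_1$. In all
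selection rows of the table, $X=X_1\cup S$, where
\begin{equation}\label{eq:S}
S:=\{v\mid\text{the term $\nu(v)$ occurs exactly once in the reduced
equation}\}.
\end{equation}
Either the reduced equation has identical sides and can be dropped, or it
involves $\nu$ only on $S$ and $\mu$ only on $Y_1$, and can be added to
$\varphi_1$. So the result lies in $\C(X,Y_1)$. Finally, $\sellr{x=x}(A_1)$ does
not change $x$, and Lemma~\ref{lem:basic}(b) removes $x$ from its outputs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Property~\eqref{eq:sound} holds for $h=\syn$ by induction on $\alpha$, using
Lemma~\ref{lem:basic}(e) for atoms and Lemma~\ref{lem:upper} for operators.
\end{proof}

\section{Precision Theorem Proof}\label{sec:prec}

The next lemma says that the interface in Lemma~\ref{lem:upper} is the least
possible one. Both remaining theorems follow from it.

\begin{lemma}\label{lem:lower}
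If $f(\C(p_1),\dots,\C(p_k))\subseteq\C(q)$, then
$f^\sharp(p_1,\dots,p_k)\sqsubseteq q$.
\end{lemma}

\begin{proof}
Use the notation of Table~\ref{tab:rules}, and let $q=(X',Y')$. Let $\zero$ be
the valuation that is $0$ everywhere, and let $e_v$ be $1$ at $v$ and $0$
elsewhere.

\emph{Outputs.} Apply $f$ to the relations $H_{Y_i}\in\C(p_i)$, except that for
difference the second argument is $\emptyset$. Call the result $B$, so that
$B\in\C(q)$. It equals $H_{Y_1}\cup H_{Y_2}$ for union, a selection of $H_{Y_1}$
for a selection, and $H_Y$ for every other operator. In each case,
\[
(\zero,\zero)\in B\subseteq H_Y,\quad\text{and for each $v\in Y$, $B$ contains
$(\zero,e_v)$ or $(e_v,\zero)$.}
\]
For selections, note that an equation rejecting both pairs must mention both
$\nu(v)$ and $\mu(v)$. The selection is then $\sellr{v=v}$, for which
$Y=Y_1-\{v\}$ and $B=H_Y$.

Thus $B$ changes exactly the variables in $Y$, which gives $Y\subseteq Y'$. If
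$v\in Y'-X'$, then the form~\eqref{eq:form} for $q$ places no constraint on
$\nu(v)$. So $(\zero,\zero)\in B$ implies $(e_v,\zero)\in B$, and hence
$v\in Y$. This proves $Y'-Y\subseteq X'$.

\emph{Inputs.} Now use the relations that read and write only zeros:
\[
P_i:=\{(\nu,\nu[Y_i:0])\mid\nu=0\text{ on }X_i\}\in\C(p_i).
\]
Let $P:=P_1\cap P_2$ if $f$ is Boolean, and $P:=f(P_1,\dots,P_k)$ otherwise.
Then $P\in\C(q)$. For union and difference this follows from the hypothesis,
Lemma~\ref{lem:basic}(c), and
\[
P_1\cap P_2=(P_1\cup\emptyset)\cap(\emptyset\cup P_2)
           =(P_1-\emptyset)-(P_1-P_2).
\]
Since $(\zero,\zero)\in P$, Lemma~\ref{lem:basic}(a) gives $e_v$ a successor in
$P$ for every $v\notin X'$. To obtain $X\subseteq X'$, it therefore suffices to
show that $e_v$ has no successor in $P$ when $v\in X$.

If $f$ is not a selection, then in fact every $(\nu,\mu)\in P$ has $\nu=0$ on
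$X$. For the identity there is nothing to check. The other cases are as
follows.
\begin{itemize}
\item Boolean operators: $\nu=0$ on $X_1\cup X_2$. A variable in
$Y_1\symdif Y_2$ is set to $0$ by one $P_i$ and preserved by the other, so
$\nu$ is $0$ there too.
\item Composition: $\nu=0$ on $X_1$, and $\nu[Y_1:0]=0$ on $X_2$.
\item Converse: $\nu=\mu[Y_1:0]$, and $\mu=0$ on $X_1$.
\item Cylindrifications: for $\cylr Z$ we have $\nu=0$ on $X_1$. For $\cyll Z$,
$\nu$ agrees outside $Z$ with a valuation that is $0$ on $X_1$.
\end{itemize}
If $f$ is a selection, then $P\subseteq P_1$ and $X=X_1\cup S$, with $S$ as
in~\eqref{eq:S}. For $v\in X_1$, the valuation $e_v$ has no successor even in
$P_1$. For $v\in S$, the only candidate pair is $(e_v,e_v[Y_1:0])$. On this
pair the side $\nu(v)$ of the reduced equation is $1$. The other side is
$\nu(u)$ with $u\ne v$ or $\mu(u)$ with $u\in Y_1$, and so is $0$. The pair is
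therefore rejected.
\end{proof}

Let $\beta_1,\dots,\beta_k$ be atoms with distinct names and with interfaces
$p_1,\dots,p_k$. Distinct names are interpreted independently, so
Lemma~\ref{lem:basic}(e) yields
\begin{equation}\label{eq:generic}
f(\C(p_1),\dots,\C(p_k))
=\{\sem{f(\beta_1,\dots,\beta_k)}\mid D\text{ an interpretation}\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:prec}]
We may assume $\V\neq\emptyset$. An atom $\beta$ has the same semantics and
syntactic interface as $\sell{x=x}(\beta)$, so we may also assume
$\alpha=f(\beta_1,\dots,\beta_k)$ as in~\eqref{eq:generic}. Whenever $X'$
determines $\alpha$ on $\semO(\alpha)$, Lemma~\ref{lem:basic}(a),
\eqref{eq:generic}, and Lemma~\ref{lem:lower} give
$\syn(\alpha)\sqsubseteq(X',\semO(\alpha))$. Taking $X'=\V$ shows
$\synO(\alpha)\subseteq\semO(\alpha)$. Taking $X'=\V-\{v\}$ for each
$v\notin\semI(\alpha)$ shows $\synI(\alpha)\subseteq\semI(\alpha)$.

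Conversely, by Theorem~\ref{thm:sound}, $\semO(\alpha)\subseteq\synO(\alpha)$
and every superset of $\synI(\alpha)$ determines $\alpha$ on $\semO(\alpha)$.
So no variable outside $\synI(\alpha)$ is a semantic input.
\end{proof}

\section{Optimality Theorem Proof}\label{sec:opt}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $h=(I,O)$ be sound and compositional. We prove the stronger statement
\begin{equation}\label{eq:strong}
\syn(\alpha)\sqsubseteq h(\alpha)
\end{equation}
by induction on $\alpha$. For atoms the two sides are equal. For
$\alpha=f(\alpha_1,\dots,\alpha_k)$, choose atoms $\beta_i$ with distinct names
and with interfaces $h(\alpha_i)$, and put $\beta:=f(\beta_1,\dots,\beta_k)$.
Soundness gives $h(\beta_i)=h(\alpha_i)$, so compositionality gives
$h(\beta)=h(\alpha)$. Therefore
\begin{align*}
&f\bigl(\C(\syn(\alpha_1)),\dots,\C(\syn(\alpha_k))\bigr)\\
&\qquad\subseteq f\bigl(\C(h(\alpha_1)),\dots,\C(h(\alpha_k))\bigr)
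  &&\text{by induction and Lemma~\ref{lem:basic}(d)}\\
&\qquad=\{\sem\beta\mid D\text{ an interpretation}\}
  &&\text{by \eqref{eq:generic}}\\
&\qquad\subseteq\C(h(\beta))=\C(h(\alpha))
  &&\text{by \eqref{eq:sound}.}
\end{align*}
Lemma~\ref{lem:lower} now gives~\eqref{eq:strong}.
\end{proof}

We add two remarks, on which none of the proofs depend.

\begin{remark}\label{rem:gap}
Beyond the theorem, \eqref{eq:strong} gives
$O(\alpha)-\synO(\alpha)\subseteq I(\alpha)$. The induction in~\cite{tocl}
relies instead on its Lemma~3.22, which asserts
$O(\alpha)-\semO(\alpha)\subseteq I(\alpha)$ for all $\alpha$ when $(I,O)$ is
sound and compositional. That assertion can fail when $\alpha$ is
unsatisfiable. For $\alpha=M(;y)-M(;y)$ we have $\synO(\alpha)=\{y\}$ and
$\semO(\alpha)=\synI(\alpha)=\emptyset$. However, that induction applies the
lemma only to variables outside $\synO(\alpha)$, and \eqref{eq:strong} shows
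that those instances are true.
\end{remark}

\begin{remark}\label{rem:convention}
Neither half of the convention preceding Theorem~\ref{thm:opt} can be omitted.
Suppose that $\V$ is infinite and infinite sets are allowed, or that $|\V|=2$
and all module names are nullary. Fix $z\in\V$. Let $h$ give each atom its
interface, let
\[
h(\id)=(\V-\{z\},\emptyset),\qquad h(\id-\id)=(\V,\emptyset),\qquad
h(\cylr{\{z\}}(\id-\id))=(\emptyset,\emptyset),
\]
and let $h$ be $(\V,\V)$ on all other expressions. Then $h$
satisfies~\eqref{eq:sound}, since $\id=H_\emptyset$, the other two displayed
expressions denote $\emptyset$, and $\C(\V,\V)$ contains every BRV. It is
compositional because neither $\id$ nor $\id-\id$ shares its value with any
other expression. Yet $z$ is a syntactic output of $\cylr{\{z\}}(\id-\id)$.
\end{remark}

\section{Related Work}\label{sec:related}

The \textbf{Logic of Information Flows} is due to Ternovska~\cite{ternovska}.
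The definitions of inputs and outputs, the rules, and the three theorems are
those of Aamer et al.~\cite{kr,tocl}; see also the thesis~\cite{thesis} and the
application to limited access patterns in~\cite{flif}. We keep several devices
from the proofs in~\cite{tocl}: replacing operands by atoms with the same
interfaces, interpreting one operand as empty, and testing inputs on a relation
consisting of one constant tuple. What we add is the organization around the
classes $\C(X,Y)$ and the order $\sqsubseteq$, together with the uniform proof
of Lemma~\ref{lem:lower}. The separate results of~\cite{tocl} on the
primitivity of composition are not treated here.

The plan of our proof comes from \textbf{abstract interpretation}. In the sense
of Cousot and Cousot~\cite{cousot}, $\C$ is a concretization map, and
Lemmas~\ref{lem:upper} and~\ref{lem:lower} say that $f^\sharp$ is the best
correct approximation of $f$. That an analysis built from best approximations
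is at least as precise as one built from any correct approximations is a
standard principle of that theory. Section~\ref{sec:opt} adapts it to
Definition~\ref{def:sound}.

Semantic accounts of \textbf{read and write effects} are well established; see
Benton et al.~\cite{benton}. The two properties in Lemma~\ref{lem:basic}(a) are
close to the bound effect and coincidence lemmas of Platzer~\cite{platzer}. The
relation $H_Z$ is the random assignment of \textbf{dynamic logic}, and treating
quantification as composition with it is familiar from dynamic predicate
logic~\cite{dpl}.

\section{Conclusion and Future Work}\label{sec:concl}

Each rule of Aamer et al.\ returns the least interface whose class contains all
possible results of its operator. Soundness, precision, and optimality all
follow from this fact. To extend the three theorems to a further operation on
BRVs, it suffices to find a rule for it that satisfies Lemmas~\ref{lem:upper}
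and~\ref{lem:lower}. A natural next case is the fixpoint construct mentioned as
future work in~\cite{tocl}. Since it binds a module variable, it would also
require extending the notion of compositionality.

\begin{thebibliography}{9}

\bibitem{kr}
H.~Aamer, B.~Bogaerts, D.~Surinx, E.~Ternovska, and J.~Van den Bussche.
Inputs, outputs, and composition in the logic of information flows.
In \emph{Proc.\ KR 2020}, pages 2--11, 2020.

\bibitem{tocl}
H.~Aamer, B.~Bogaerts, D.~Surinx, E.~Ternovska, and J.~Van den Bussche.
Inputs, outputs, and composition in the logic of information flows.
\emph{ACM Transactions on Computational Logic}, 24(4):33:1--33:44, 2023.
Preprint arXiv:2209.06448v1, 2022.

\bibitem{flif}
H.~Aamer, B.~Bogaerts, D.~Surinx, E.~Ternovska, and J.~Van den Bussche.
Executable first-order queries in the logic of information flows.
\emph{Logical Methods in Computer Science}, 20(2), article 6, 2024.

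\bibitem{thesis}
H.~Aamer (H.~Mohamed).
\emph{Logical Analysis of Input and Output Sensitivity in the Logic of
Information Flows}. PhD thesis, Hasselt University, 2023.

\bibitem{benton}
N.~Benton, A.~Kennedy, M.~Hofmann, and L.~Beringer.
Reading, writing and relations: Towards extensional semantics for effect
analyses. In \emph{Proc.\ APLAS 2006}, LNCS 4279, pages 114--130, 2006.

\bibitem{cousot}
P.~Cousot and R.~Cousot.
Systematic design of program analysis frameworks.
In \emph{Proc.\ POPL 1979}, pages 269--282, 1979.

\bibitem{dpl}
J.~Groenendijk and M.~Stokhof.
Dynamic predicate logic.
\emph{Linguistics and Philosophy}, 14(1):39--100, 1991.

\bibitem{platzer}
A.~Platzer.
A complete uniform substitution calculus for differential dynamic logic.
\emph{Journal of Automated Reasoning}, 59(2), 2017.

\bibitem{ternovska}
E.~Ternovska.
An algebra of modular systems: Static and dynamic perspectives.
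In \emph{Proc.\ FroCoS 2019}, LNCS 11715, pages 94--111, 2019.

\end{thebibliography}
\end{document}
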